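\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\osp}{OSp}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Super Cluster Algebras and Higher Super Teichm\"uller Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

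\begin{document}

\begin{abstract}
We define super cluster algebras, in which both even and odd variables mutate and the exchange relations generalize Penner--Zeitlin's super Ptolemy relations. We prove the Laurent phenomenon for both kinds of variables, and show that the exchange graph is that of the underlying cluster algebra. We then construct, for every $n$, a super cluster structure on the moduli space of decorated $\osp(1|2n)$-local systems on a marked surface. Its positive part is a higher super Teichm\"uller space, which extends both the Penner--Zeitlin space and the Fock--Goncharov space for $\Sp_{2n}$. For an unpunctured surface with at least two marked points, the coordinate ring of the moduli space equals both the super cluster algebra and its upper algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\setlength{\parskip}{0.5em}

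\section*{Introduction}

The Ptolemy relation for $\lambda$-lengths is the first example of two general theories: the cluster algebras of Fomin and Zelevinsky \cite{FZ02}, and the higher Teichm\"uller theory of Fock and Goncharov \cite{FG06}. Penner and Zeitlin \cite{PZ19} found its analogue for the supergroup $\osp(1|2)$, and proposed it as a first step towards a higher super Teichm\"uller theory (see \cite{IPZ18} for $\osp(2|2)$). Musiker, Ovenhouse and Zhang \cite{MOZ21,MOZ22a,MOZ22b} set out to interpret it through super cluster algebras. They obtained Laurent expansions and matrix formulas for polygons, which Musiker \cite{Mus25} applied to the torus and to annuli.

The existing general definitions are based on other exchange relations. In \cite{Ovs15,OS19} the odd variables do not mutate, and mutation is not an involution. A different definition is given in \cite{LMRS21}, and examples coming from super Grassmannians are studied in \cite{SV19,She22}. In the super ensembles of \cite{Son25}, the even variables mutate classically and the odd ones are rescaled.

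We extend both theories starting from the super Ptolemy relations. A super seed carries an exchange matrix together with an oriented graph on the odd variables, and the two must agree modulo $2$. We prove the Laurent phenomenon (Theorem \ref{thm:laurent}), and show that the odd variables do not change the exchange graph (Theorem \ref{thm:graph}). Our main result (Theorem \ref{thm:main}) is that the moduli space $X$ of decorated $\osp(1|2n)$-local systems on a marked surface has such a structure for every $n$. If the surface has no punctures and at least two marked points, then
\[ \text{super cluster algebra}\;=\;\text{upper super cluster algebra}\;=\;\R[X]. \]
Positivity of Laurent coefficients is not addressed here. Signs already occur in the formulas for $n=1$ \cite{Mus25}.

Several ideas are taken from the classical theory. The Laurent phenomenon is proved through upper bounds, one divisor at a time, as in \cite{BFZ05,GHK15}. The new point is a cancellation between odd terms. The even exchange relation resembles the trinomial relation of \cite{CS14}, except that its middle coefficient mutates. Our moves on flags are modelled on those of \cite{FZ99,GS19,SW21}. We use the cluster structure for $\Sp_{2n}$ \cite{Le19,GS19} and the results of Ishibashi, Oya and Shen \cite{IOS23} as input, and we follow \cite{IOS23} in generating the coordinate ring by holonomy matrices.

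Section \ref{sec:background} recalls the super Ptolemy relations. Super cluster algebras are defined in Section \ref{sec:seeds}, and the two general theorems are proved in Section \ref{sec:laurent}. Section \ref{sec:flags} collects identities for flags of $\osp(1|2n)$. The main theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:finite} determines which finite types occur.

\section{Background on the Super Ptolemy Relations}\label{sec:background}

All algebras are super-commutative over $\R$. The \emph{body} $\bar f$ of a function $f$ is obtained by setting the odd variables to zero. If $\bar f$ has constant sign, $|f|$ denotes whichever of $\pm f$ has positive body. A \emph{vector} is an even element $v=(v^1,\dots,v^n,v^{-1},\dots,v^{-n}\mid v^0)$ of the free module of rank $2n|1$, so that only $v^0$ is odd. The form
\[ \omega(v,w)=\sum_{r=1}^n (v^rw^{-r}-v^{-r}w^r)+v^0w^0 \]
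is skew-symmetric on vectors, and $\osp(1|2n)$ is its group of isometries of Berezinian $1$.

For the rest of this section $n=1$, and we take the viewpoint of \cite[Section 7]{MOZ22b}. Write $\lambda_{ij}=\omega(v_i,v_j)$. The \emph{$\mu$-invariant} of three vectors with invertible $\lambda_{ij}$ is
\[ \mu(v_1,v_2,v_3)=\pm\left|\frac{\lambda_{12}\lambda_{13}}{\lambda_{23}}\right|^{1/2}\left[\frac{v_2}{\lambda_{12}}-\frac{v_3}{\lambda_{13}}\right], \]
where $[\,\cdot\,]$ is the coordinate on the rank $0|1$ module $v_1^\perp/v_1$, normalized up to sign by $\omega$. If $v_1^0=v_2^0=0$, it equals $\pm|\lambda_{12}/(\lambda_{13}\lambda_{23})|^{1/2}v_3^0$. The two expressions show that, up to sign, $\mu$ is symmetric and unaffected by rescaling the vectors.

\begin{lemma}[\cite{PZ19}]\label{lem:ptolemy}
Let $v_1,\dots,v_4$ satisfy $\bar\lambda_{ij}>0$ for $i<j$, and put $(a,b,c,d,e,f)=(\lambda_{12},\lambda_{23},\lambda_{34},\lambda_{14},\lambda_{13},\lambda_{24})$. With suitable signs, the $\mu$-invariants $\theta,\sigma,\theta',\sigma'$ of the triples $123$, $134$, $124$, $234$ satisfy
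\begin{equation}\label{eq:ptolemy}
ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\sigma'=\frac{\sqrt{bd}\,\sigma-\sqrt{ac}\,\theta}{\sqrt{ef}},\qquad
\theta'=\frac{\sqrt{bd}\,\theta+\sqrt{ac}\,\sigma}{\sqrt{ef}}.
\end{equation}
\end{lemma}
\begin{proof}
After an isometry, $v_1=(1,0\mid0)$ and $v_3=(0,e\mid 0)$. Then $v_2=(b/e,a\mid\sqrt{ab/e}\,\theta)$ and $v_4=(-c/e,d\mid-\sqrt{cd/e}\,\sigma)$. The three formulas are $f=\omega(v_2,v_4)$ and the definition of $\mu$, based at $v_3$ and at $v_1$.
\end{proof}

\section{Super Seeds and Mutation}\label{sec:seeds}

We work with real-analytic functions on a superdomain $\R_{>0}^{m|r}$ and their fractions, so that square roots of functions with positive body make sense. Put $[b]_+=\max(b,0)$.

\begin{definition}\label{def:seed}
A \emph{super seed} $s$ consists of the following data.
\begin{enumerate}
\item A coordinate system of positive even variables $x_i$ $(i\in I)$ and odd variables $\theta_v$ $(v\in V)$. Each $i\in I$ is either \emph{mutable} or \emph{frozen}.
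\item An integer matrix $B=(b_{ik})$, with $i\in I$ and $k$ mutable, and numbers $d_k>0$ such that $d_jb_{jk}=-d_kb_{kj}$ for mutable $j,k$.
\item A subset $\partial i\subseteq V$ for each $i\in I$. A mutable index $k$ is either \emph{ordinary}, with $\partial k=\emptyset$ and $J_k:=0$, or \emph{super}, with $\partial k$ an ordered pair $(u,v)$ of distinct elements and $J_k:=\theta_u\theta_v$.
\end{enumerate}
We require the \emph{parity condition}
\begin{equation}\label{eq:P}\tag{P}
b_{ik}\equiv|\partial i\cap\partial k| \pmod 2\qquad\text{for all $i\in I$ and all super $k$.}
\end{equation}
Seeds are identified if they differ by renumbering, or by changing signs of the $\theta_v$ while keeping the elements $J_k$.
\end{definition}

Thus the super indices are the edges of an oriented graph with vertex set $V$.

\begin{definition}\label{def:mutation}
For mutable $k$, put $M_\pm=\prod_i x_i^{[\pm b_{ik}]_+}$ and $P_k=M_++M_-$. The \emph{mutation} $\mu_ks$ replaces $x_k$ by $x_k'$, where
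\begin{equation}\label{eq:even}
x_kx_k'=M_++M_-+d_k\sqrt{M_+M_-}\,J_k .
\end{equation}
The matrix mutates as usual: $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and $b'_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+$ otherwise. If $k$ is ordinary, nothing else changes. If $J_k=\theta_u\theta_v$, then $\theta_u$ and $\theta_v$ are replaced by
\begin{equation}\label{eq:odd}
\theta_u'=\frac{\sqrt{M_-}\,\theta_u-\sqrt{M_+}\,\theta_v}{\sqrt{P_k}},\qquad
\theta_v'=\frac{\sqrt{M_-}\,\theta_v+\sqrt{M_+}\,\theta_u}{\sqrt{P_k}}.
\end{equation}
In this case $\partial i$, and $J_i$ for mutable $i$, are carried over by the substitution
\[ (\theta_u,\theta_v)\mapsto(\theta_u',\theta_v')\ \text{ if } b_{ik}\ge0,\qquad(\theta_u,\theta_v)\mapsto(\theta_v',-\theta_u')\ \text{ if } b_{ik}<0 . \]
\end{definition}

Note that $\theta'_u\theta'_v=J_k$ annihilates the numerators in \eqref{eq:odd}, so $\sqrt{P_k}$ may be replaced there by $\sqrt{x_kx_k'}$. The rules commute with the quarter turn $(\theta_u,\theta_v)\mapsto(\theta_v,-\theta_u)$, so they respect our identification of seeds.

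\begin{remark}
For a triangulated polygon, let $V$ be the set of triangles and $\partial i$ the set of triangles containing the edge $i$. Then \eqref{eq:P} holds, and \eqref{eq:even}--\eqref{eq:odd} with $d_k=1$ become \eqref{eq:ptolemy}. The minus sign in the substitution is Penner--Zeitlin's rule that a flip reverses the orientation of the side $b$.
\end{remark}

\begin{definition}
The \emph{even cluster variables} of $s$ are the $x_i$, and its \emph{odd cluster variables} are
\[ \xi_v=\theta_v\prod_{i\,:\,v\in\partial i}\sqrt{x_i}. \]
Let $\cL(s)=\R[x_i^{\pm1}]\otimes\bigwedge[\xi_v]$, and let $\cK(s)$ be its localization at all even elements with non-zero body.
\end{definition}

For $Z\subseteq V$ and half-integers $m_i$, we have
\begin{equation}\label{eq:rational}
\prod_i x_i^{m_i}\prod_{v\in Z}\theta_v\in\cK(s)\iff 2m_i\equiv|\partial i\cap Z|\pmod 2\ \text{ for all }i,
\end{equation}
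and then this monomial lies in $\cL(s)$.

\begin{lemma}\label{lem:basic}
The data $\mu_ks$ form a super seed, and $\mu_k\mu_ks=s$. The cluster variables of $\mu_ks$ lie in $\cL(s)$. In particular, $\cK=\cK(s)$ is invariant under mutation.
\end{lemma}
\begin{proof}
If $k$ is ordinary, then $b_{kj}$ is even for every super $j$, and all claims are clear. Let $J_k=\theta_u\theta_v$. In $\mathbb F_2^V$ we have $\partial' i=\partial i+[-b_{ik}]_+\partial k$. For super $j$, condition \eqref{eq:P} gives $b_{jk}\equiv b_{kj}$, so
\[ |\partial'i\cap\partial'j|\equiv b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+\equiv b'_{ij}\pmod 2 .\]
Mutating twice gives $(\theta_u'',\theta_v'')=(-\theta_v,\theta_u)$ and restores every $J_i$.

By \eqref{eq:P} and \eqref{eq:rational}, $x_k'\in\cL(s)$. Finally, $\sqrt{x_k'}\,\theta_u'=(\sqrt{M_-}\,\theta_u-\sqrt{M_+}\,\theta_v)/\sqrt{x_k}$. By the formula for $\partial'i$, both terms of $\xi_u'$ satisfy \eqref{eq:rational}. The same holds for $\xi_v'$.
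\end{proof}

\begin{definition}
The \emph{super cluster algebra} $\cA\subset\cK$ is generated by the even and odd cluster variables of all seeds mutation equivalent to $s$, and the inverses of the frozen variables. The \emph{upper super cluster algebra} $\cU$ is the intersection of the rings $\cL(s')$ over all these seeds $s'$.
\end{definition}

\begin{theorem}[Laurent phenomenon]\label{thm:laurent}
We have $\cA\subseteq\cU$. If $B$ has full rank, then $\cU=\cL(s)\cap\bigcap_k\cL(\mu_ks)$.
\end{theorem}

\begin{theorem}\label{thm:graph}
Suppose that $B$ has no zero column. Taking bodies gives bijections from the even cluster variables and the seeds of $\cA$ to the cluster variables and the seeds of the ordinary cluster algebra of $B$. In particular, the two exchange graphs coincide.
\end{theorem}

\begin{remark}
The parity condition is forced on mutable indices. Suppose that $j$ is super, that $k$ is mutable with non-zero column, and that $b_{kj}\not\equiv|\partial k\cap\partial j|$. Mutate at $k$ and then at $j$. The last term of the second exchange relation is a non-zero Laurent polynomial in the $\sqrt{x_i}$ times an odd power of $\sqrt{x_k'}$. So the new variable is not Laurent, even in the $\sqrt{x_i}$.
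\end{remark}

\section{Proofs of Theorems \ref{thm:laurent} and \ref{thm:graph}}\label{sec:laurent}

\subsection{Local Rings}
Assume that $B$ has full rank. This property is preserved by mutation \cite{BFZ05}, and it makes the binomials $P_k$ pairwise coprime. For a subring $\cE\subset\cK$ and an even $t\in\cE$, let $\cE_{(t)}$ be the localization at all even elements whose body is not a zero divisor in $\bar\cE/(\bar t)$. For mutable $j$ define
\[ \cO_j(s)=\cL(\mu_js)_{(x_j)}. \]
This ring is obtained from $\cL(\mu_js)$ by inverting the Laurent polynomials coprime to $P_j$. Since $\cL(s)\subseteq\cL(\mu_js)[P_j^{-1}]$, unique factorization gives
\begin{equation}\label{eq:cap}
\cL(s)\cap\cO_j(s)=\cL(s)\cap\cL(\mu_js).
\end{equation}

\begin{prop}\label{prop:key}
If $j\ne k$, then $\cO_j(\mu_ks)=\cO_j(s)$.
\end{prop}
\begin{proof}
Put $s'=\mu_ks$ and $t=x_j$. Let $\cE(s)$ be generated by the $x_i^{\pm1}$ with $i\neq j$ and by all cluster variables of $s$ and $\mu_js$. Its body modulo $t$ is $\R[x_i^{\pm1},x_j']/(P_j)$. Inverting $x_j'$ in $\cE(s)$ gives $\cL(\mu_js)$, so $\cO_j(s)=\cE(s)_{(t)}$.

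We have $x_k'\in\cE(s)$. This is immediate when $|b_{jk}|\ge|\partial j\cap\partial k|$. Otherwise $b_{jk}=0$ and $J_k=\pm J_j$, and the last term of \eqref{eq:even} is a unit times $tx_j'-P_j$. Modulo $t$, the body of $x_k'$ is a monomial or is coprime to $P_j$, so it is not a zero divisor. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\cE(s)[1/x_k']=\cE(s')[1/x_k].
\end{equation}
The bodies of $x_k'$ and of the $x_i$ are independent modulo squares. Hence we may check \eqref{eq:goal} after adjoining $\sqrt{x_k'}$ and the $\sqrt{x_i}$, $i\neq j$, to both sides.

By symmetry in $s$ and $s'$, assume that $b:=b_{jk}\ge0$. Put $c=-b_{kj}$, so that $d_jb=d_kc$. Let $\tau$ and $z$ be the values of $\sqrt{M_+/M_-}$ for $k$ and for $j$. Then $z$ is a unit, and $\tau$ is a unit times $t^{b/2}$. Put
\[ F=1+\tau^2+d_k\tau J_k, \]
which is $x_k'$ times a unit. In the seed $s'$, matrix mutation replaces $z$ by $z'=zF^{c/2}$.

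Let $\cC$ be generated by $t$, $F^{\pm1/2}$, the $x_i^{\pm1/2}$ with $i\ne j$, the $\theta_w$ with $w\notin\partial j$, and the $t^{1/2}\theta_w$ with $w\in\partial j$. If $J_k=\theta_u\theta_v$, then
\[ F^{1/2}\theta_u'=\theta_u-\tau\theta_v,\qquad F^{1/2}\theta_v'=\theta_v+\tau\theta_u, \]
and the inverse formulas have the same shape. By \eqref{eq:P}, it follows that $s'$ gives the same ring $\cC$.

If $j$ is super, write $J_j=\alpha\beta$ with $\alpha,\beta\in\{\pm\theta_w\}$. If $j$ is ordinary, put $\alpha=\beta=0$. Define
\[ \zeta=\frac{\alpha-z\beta}{t^{1/2}},\qquad Y=\frac{1+z^2+d_jz\alpha\beta}{t}. \]
Up to units, the new variables of $\mu_js$ are $Y$, $\zeta$, and $(\beta+z\alpha)/t^{1/2}=z\zeta+Yt^{1/2}\beta$. So the two sides of \eqref{eq:goal} become $\cC[\zeta,Y]$ and $\cC[\zeta',Y']$, where $\zeta'$ and $Y'$ are formed from $\alpha',\beta',z'$. Note that $\alpha\beta=\zeta\cdot t^{1/2}\beta$ lies in $\cC[\zeta]$.

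\textbf{Case 1: $b=0$.} Here $z'=z$ and $Y'=Y$. Either $\alpha$ and $\beta$ are unchanged, or they undergo a rotation with coefficients in $\cC$. Rotations of a plane commute, so in the second case the two new odd variables of $\mu_js$ undergo the same rotation. The two rings are therefore equal.

In the remaining cases $b>0$. We show that $\cC[\zeta']=\cC[\zeta]$ and $Y'-Y\in\cC[\zeta]$.

\textbf{Case 2: $\partial j\cap\partial k=\emptyset$.} If $k$ is super then $b$ is even, so in any event $F\in1+t\cC$. This settles the case of ordinary $j$. If $j$ is super then $c$ is even, so $z'-z\in t\cC$. Hence $\zeta'-\zeta\in\cC$ and $Y'-Y\in\cC+\cC\alpha\beta$.

\textbf{Case 3: $|\partial j\cap\partial k|=2$.} Now $b$ and $c$ are even, $\tau\in t\cC$, and $J_k=\pm\alpha\beta$. We have
\[ F^{1/2}(\alpha'-z'\beta')=\alpha\mp\tau\beta-z(1+\tau^2)^{c/2}(\beta\pm\tau\alpha), \]
so $F^{1/2}\zeta'-\zeta\in\cC$. Also $\alpha'\beta'=\alpha\beta$ and $z'-z\in t\,\cC[\zeta]$, so $Y'-Y\in\cC[\zeta]$.

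\textbf{Case 4: $|\partial j\cap\partial k|=1$.} Now $b$ and $c$ are odd. After quarter turns we may write $J_j=\alpha\beta$ and $J_k=\beta\gamma$. Then $\alpha'=\alpha$ and
\[ z'\beta'=z(1+\tau^2)^{(c-1)/2}(\beta-\tau\gamma), \]
which gives $\zeta'-\zeta\in\cC$. Modulo $t\,\cC[\zeta]$ we have $F^c\equiv1+cd_k\tau\beta\gamma$, and so
\[ t(Y'-Y)\equiv cd_kz^2\tau\beta\gamma-d_jz\tau\alpha\gamma=-d_jz\tau(\alpha-bz\beta)\gamma . \]
If $b\ge3$, then $\tau\alpha\gamma$ and $\tau\beta\gamma$ lie in $t\cC$. If $b=1$, the right side is $-d_jz\,\tau t^{1/2}\zeta\gamma$, which lies in $t\,\cC[\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
Let $B$ have full rank, and put $\cU(s)=\cL(s)\cap\bigcap_j\cL(\mu_js)$. By \eqref{eq:cap},
\[ \cU(s)=\cL(s)\cap\cL(\mu_ks)\cap\bigcap_{j\neq k}\cO_j(s). \]
Proposition \ref{prop:key} gives $\cU(s)=\cU(\mu_ks)$, and therefore $\cU(s)=\cU$ for every seed. By Lemma \ref{lem:basic}, $\cU(s)$ contains the cluster variables of $s$. Thus $\cA\subseteq\cU$.

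For arbitrary $B$, append twice the identity matrix as frozen rows with $\partial i=\emptyset$. The result is a super seed of full rank. Now set the new frozen variables equal to $1$.
\end{proof}

\subsection{The Exchange Graph}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Choose real numbers $w_i$ that are linearly independent over $\mathbb Q$. Substitute $x_i=T^{w_i}$ and let $T\to+\infty$. We claim that in every seed $s'$ mutation equivalent to $s$,
\[ x_i'=T^{w_i'}(1+o(1)),\qquad\theta_v'=\pm\theta_{\pi(v)}+o(1), \]
where the $w_i'$ are again independent and $\pi$ is a permutation. Indeed, mutation creates no zero column, so at each step one of $M_\pm$ dominates the other. It then dominates the whole right side of \eqref{eq:even}, and \eqref{eq:odd} tends to the identity or to a quarter turn. The claim follows by induction.

A Laurent polynomial in the $\sqrt{x_i}$, with coefficients in $\bigwedge[\theta_v]$, is constant if it stays bounded for every such $w$. Suppose that $\bar x_i'=\bar x_j$. Then $x_i'/x_j$ is Laurent by Theorem \ref{thm:laurent} and tends to $1$, so $x_i'=x_j$. Since any seed can serve as $s$, even cluster variables are determined by their bodies.

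Now let $s$ and $s'$ have the same body, and hence the same even variables. Each $\theta_v'$ is $\xi_v'$ divided by a monomial in the $\sqrt{x_i}$. It is therefore Laurent and bounded, so $\theta'_v=\pm\theta_{\pi(v)}$. The sets $\partial i$ agree by \eqref{eq:rational}. The elements $J_k$ agree by \eqref{eq:even}, because the mutated even variables agree.
\end{proof}

\section{Decorated Flags and $\osp(1|2n)$}\label{sec:flags}

From now on $G=\osp(1|2n)$.

\begin{definition}
A \emph{decorated flag} is a list $A=(a_1,\dots,a_n)$ of pairwise orthogonal vectors with independent bodies, up to adding to each $a_r$ a combination of the earlier ones. For two decorated flags put
\[ \Delta_i(A,C)=\det\big(\omega(a_r,c_l)\big)_{r,l\le i},\qquad\Delta_0=1. \]
The pair is \emph{generic} if all $\Delta_i$ are invertible. Its $2n$ vectors then span a non-degenerate submodule $\langle A,C\rangle$ of rank $2n|0$.
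\end{definition}

By Gaussian elimination, a generic pair $(A,A')$ has unique representatives $(u_1,\dots,u_n)$ and $(u_{-1},\dots,u_{-n})$ with $\omega(u_r,u_{-l})=\delta_{rl}h_r$, where $h_r=\Delta_r/\Delta_{r-1}$. A unique element of $G$ carries the even standard basis vectors to the $u_r$ and $u_{-r}/h_r$. We call this the \emph{frame} of the pair, and write $\phi(v)$ for the odd coordinate of $v$ in it.

Let $C$ be a third flag. For a list $K$ of $i$ indices from $\{\pm1,\dots,\pm n\}$, put $p_K=\det(\omega(c_r,u_l))_{r\le i,\,l\in K}$. For a list $K$ of $n-1$ indices, let $\eta_K$ be the $n\times n$ determinant with columns $\omega(c_r,u_l)$, $l\in K$, and last column $\phi(c_r)$. It is odd.

The group of signed permutations has generators $1,\dots,n$. The generator $i<n$ swaps positions $i$ and $i+1$, and the generator $n$ negates the last entry. A reduced word for $-1$ has $N=n^2$ letters, of which $n$ are the letter $n$. Its prefixes $w_0=1,w_1,\dots,w_N=-1$ define a \emph{chain} of decorated flags
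\[ A^k=(u_{w_k(1)},\dots,u_{w_k(n)}),\qquad A^0=A,\quad A^N=A'. \]

\subsection{Paths}
Take a triangle or a quadrilateral with decorated flags at its vertices, generic along each side. We place chains along one or two sides, called \emph{bases}. A \emph{path} is a sequence of pairs of flags, in which each \emph{step} moves one of the two flags to its neighbor in a chain. We use three kinds.
\begin{enumerate}[(i)]
\item A \emph{triangle path} keeps one flag at a vertex, the \emph{apex}, while the other traverses the opposite side.
\item A \emph{quadrilateral path} has two opposite sides as bases. It goes from one of the remaining sides to the other, with the steps in any order. Each of the two extreme orders consists of two triangle paths, and these two orders use different diagonals.
\item A \emph{corner path} lies in a triangle with flags $O,A,C$. Let $u$ and $u'$ be the frames of $(O,A)$ and $(O,C)$. Using one word for both, put $A^k=(u_{w_k(r)})_r$ and $C^l=(u'_{-w_l(r)})_r$. The path starts at $(A^N,C^0)=(A,C)$, and lowers $k$ or raises $l$ until $k=l$. The two extreme paths are triangle paths with apex $C$ and with apex $A$.
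\end{enumerate}
The \emph{minors} of a path are the $\Delta_i$ of its pairs and of its bases, up to sign. A step with letter $i$ changes only $\Delta_i$.

In case (iii), $u_r-u_r'$ is a combination of $u_1,\dots,u_{r-1}$ for $r>0$. Hence the matrix $(\omega(u_r,u'_{-l}))$ is triangular in the order $1<\dots<n<-n<\dots<-1$, with diagonal entries $h_r'$ and $-h_r$. The $\Delta_i(A^k,C^k)$ are principal minors of this matrix, so they are Laurent monomials in the minors of the bases. We omit them from the list of minors. Moreover,
\begin{equation}\label{eq:corner}
\text{for each $r>0$, either $u_r$ occurs in $A^k$ or $u'_r$ occurs in $C^k$.}
\end{equation}
In particular, $\langle A^k,C^k\rangle$ contains $O$.

Consider an \emph{$n$-step}, that is, a step with letter $n$. It moves a flag $(u_K,u_r)$ to $(u_K,u_{-r})$ while the other flag $C$ stays fixed. Suppose the minors are invertible. Let $W$ be the orthogonal complement of $u_K,c_1,\dots,c_{n-1}$, so that $W\cong u_K^\perp/u_K$ has rank $2|1$. The projections of $u_r$, $u_{-r}$ and $c_n$ to $W$ are the \emph{three vectors of the step}. By Schur complements, their pairings are $h_{|r|}$ and $p_{K,\pm r}/p_K$ up to sign, and the odd coordinate of the third is $\eta_K/p_K$. Their $\mu$-invariant is therefore
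\begin{equation}\label{eq:mu}
\theta=\pm\,\eta_K\left|\frac{h_{|r|}}{p_{K,r}\,p_{K,-r}}\right|^{1/2}.
\end{equation}
We call $\eta_K$ the \emph{odd minor} of the step.

\subsection{Moves}\label{sec:moves}

\textbf{Square moves.} These interchange consecutive steps $A\to A'$ and $C\to C'$. If the letters differ, the minors and $\mu$-invariants are unchanged up to sign. If both letters are $i<n$, one minor is exchanged, by the Desnanot--Jacobi identity
\begin{equation}\label{eq:square}
\Delta_i(A',C)\,\Delta_i(A,C')=\pm\Delta_i(A,C)\,\Delta_i(A',C')\pm\Delta_{i-1}(A,C)\,\Delta_{i+1}(A,C).
\end{equation}
If both letters are $n$, the four flags give four vectors in the same $W$. On bodies, their Pl\"ucker relation is \eqref{eq:square} with $\Delta_{i-1}\Delta_{i+1}$ replaced by a product $h_rh'_l\Delta_{n-1}^2$.

\textbf{Corner moves.} These replace the last step $A^k\to A^{k-1}$ of a corner path by $C^{k-1}\to C^k$, or conversely. The minors do not change. If the letter is $n$, the last vectors of $A^{k-1}$ and $C^k$ are $u_r$ and $u_r'$ for some $r>0$. By \eqref{eq:corner}, $u_r-u'_r$ projects to zero in $W$. So both steps have the same three vectors, in the same cyclic order around the triangle.

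\textbf{Braid moves.} These change the word of a triangle path. A commutation changes no minor and no $\mu$-invariant. A braid relation of length three involves only letters less than $n$. It exchanges one minor, by a Pl\"ucker relation
\begin{equation}\label{eq:plucker}
p_{K,b}\,p_{K,a,c}=p_{K,a}\,p_{K,b,c}+p_{K,c}\,p_{K,a,b}.
\end{equation}

In the relation of length four, the first $n-2$ vectors $u_K$ stay fixed. Rename the other four frame vectors $u_1,\dots,u_4$, with $u_1$ paired to $u_4$ and $u_2$ to $u_3$. The last two entries of the two chains are
\[ 12\to21\to24\to42\to43\qquad\text{and}\qquad12\to13\to31\to34\to43 .\]
Add combinations of $c_1,\dots,c_{n-2}$ to $c_{n-1}$ and $c_n$ to make them orthogonal to $u_K$, and let $\phi_1,\phi_2$ be their odd coordinates. Put $q_a=p_{K,a}/p_K$, $q_{ab}=p_{K,a,b}/p_K$ and $\psi_a=\eta_{K,a}/p_K$. These are the first-row entries and the Pl\"ucker coordinates of a matrix with two rows, four even columns, and the odd column $(\phi_1,\phi_2)$; compare \cite{SV19}. The first chain has odd minors $p_K\psi_2,p_K\psi_4$, and the second has $p_K\psi_1,p_K\psi_3$.

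We pass from the first chain to the second in three moves: $q_2\to q_{14}$, then $q_{24}\to q_{13}$, then $q_{14}\to q_3$. The odd minors are replaced in the middle move. The identities are
\begin{equation}\label{eq:braid}
q_2q_{14}=q_1q_{24}+q_4q_{12},\qquad q_{24}q_{13}=q_{12}q_{34}+q_{14}q_{23},\qquad q_{14}q_3=q_1q_{34}+q_4q_{13}.
\end{equation}
Here $q_{23}$ is eliminated by the equation $\omega(c_{n-1},c_n)=0$, which reads
\begin{equation}\label{eq:isotropy}
\frac{q_{14}}{\omega(u_1,u_4)}+\frac{q_{23}}{\omega(u_2,u_3)}+\phi_1\phi_2=0 .
\end{equation}

\section{A Super Cluster Structure for $\osp(1|2n)$}\label{sec:main}

Let $S$ be a compact connected oriented surface with a finite non-empty set of marked points, at least one on each boundary component. Interior marked points are \emph{punctures}. Triangulations are ideal and have no self-folded triangles. We assume that one exists, and that $S$ is not the three-punctured sphere. Fix a spin structure $\mathfrak s$, viewed as a $\{\pm1\}$-local system on the unit tangent bundle with monodromy $-1$ around a fiber.

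\begin{definition}
Let $X$ be the moduli space of $G$-local systems $E$ on the punctured surface, together with a flat decorated flag of $E\otimes\mathfrak s$ along the tangent lift of a small circle or half-circle around each marked point. We require the two flags at the ends of each boundary segment to be generic.
\end{definition}

Tensoring with $\mathfrak s$ identifies the body $\bar X$ with the Fock--Goncharov space of decorated twisted $\Sp_{2n}$-local systems, denoted $\cA^\times_{\Sp_{2n},S}$ in \cite{IOS23}. The twist affects the minors only by signs.

A \emph{decorated triangulation} $T$ is a triangulation with a triangle path in each triangle. We will use the following classical results. Part (a) is the construction of \cite{GS19}, reviewed in \cite[Section 4]{IOS23}. Parts (b) and (c) are \cite[Theorem 4.3, Lemma 4.4, Theorem 1]{IOS23}.

\begin{theorem}[\cite{GS19,IOS23}]\label{thm:classical}
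\leavevmode
\begin{enumerate}[(a)]
\item Each $T$ defines an ordinary seed on $\bar X$, and these seeds are mutation equivalent. The variables are the bodies of the minors of $T$, up to sign, where each minor interior to a triangle is multiplied by a Laurent monomial in the minors of the base. The exchange matrix is a sum of contributions of the triangles, and its symmetrizer depends only on whether a variable is a $\Delta_n$. In a triangle, consecutive variables $\Delta_n$ of the path are joined by one arrow, always directed the same way relative to the orientation of $S$.
\item If $S$ has no punctures, the exchange matrices have full rank, and $\R[\bar X]$ is the upper cluster algebra.
\item If in addition there are at least two marked points, then $\R[\bar X]$ is the cluster algebra.
\end{enumerate}
\end{theorem}

The overall sign of the exchange matrices is a convention, which we fix in Section \ref{sec:oddterms}. Lift each classical variable to a function $x_i$ on an open subset of $X$, by the same monomial in the minors. Let the $\theta_v$ be the $\mu$-invariants of the $n$-steps of $T$, over the locus where the classical variables are positive. There are $n$ of them in each triangle.

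\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}[(a)]
\item The $x_i$ and $\theta_v$ are the variables of a super seed $s_T$ whose body is the classical seed. The super indices are the mutable variables $\Delta_n$, and they have $d_k=1$. The open subset of $X$ where the $\bar x_i$ are invertible is $\operatorname{Spec}\cL(s_T)$.
\item Flips and changes of the triangle paths transform $s_T$ by sequences of mutations.
\item If $S$ has no punctures, then $\R[X]=\cU$.
\item If in addition there are at least two marked points, then $\R[X]=\cU=\cA$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that triangulations of $S$ have $e$ edges and $t$ triangles. The part of $X$ over the Fock--Goncharov positive locus is a superdomain
\[ \R_{>0}^{\,ne+n(n-1)t\;|\;nt}. \]
Each decorated triangulation gives global coordinates on it, and flips act by compositions of \eqref{eq:even} and \eqref{eq:odd}.
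\end{corollary}

We call this superdomain the \emph{decorated higher super Teichm\"uller space} of $(S,\mathfrak s)$. For $n=1$ the coordinates are those of Penner and Zeitlin.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Braid moves change the word in a triangle, square and corner moves change its apex, and square moves perform a flip once the bases are suitably placed. We call such a sequence of moves, inside one triangle or quadrilateral $P$, a \emph{run}. The collection of minors and odd minors on $S$ at any stage of a run is a \emph{system}. We first show that each move is a mutation, and then that the sign choices made in the separate moves are consistent.

\subsection{The Bodies of the Moves}

\begin{lemma}\label{lem:bodies}
The bodies of the minors of a system form a classical cluster, up to constants and Laurent monomials in the minors of the edges that are not being flipped. A move that exchanges a minor is a classical mutation, and the ratio of the two terms in its identity is $(M_+/M_-)^{\pm1}$.
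\end{lemma}
\begin{proof}
First let $S=P$, and induct along the run. On bodies, each of \eqref{eq:square}--\eqref{eq:braid} has the form $pp'=Q$, where $Q$ is a binomial in the other minors. Some minor occurs in only one term of $Q$, and to the first power, so $Q$ is irreducible as a Laurent polynomial. By induction, $p$ is a unit times a cluster variable $x_k$.

The function $p'$ is regular. By Theorem \ref{thm:classical}(b) it is Laurent in the seed mutated at $k$, so $P_k$ divides $Q$. Hence $Q/P_k$ is a constant times a Laurent monomial. Only minors of the bases occur in this monomial, because $Q$ is a polynomial in the remaining minors and is divisible by none of them. This completes the induction.

For general $S$, the columns of $B$ indexed by the interior of $P$ are obtained from those for $P$ by identifying sides. So the same mutations give the same ratios $M_+/M_-$, and the same variables up to monomials in the minors of the sides.

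Finally, a classical seed is determined by its cluster, even up to these factors \cite{GLS13,GSV08}. So the run ends at the seed given by Theorem \ref{thm:classical}(a).
\end{proof}

We lift the classical variables of every system to functions $x_i$ as before. By \eqref{eq:mu}, each $\theta_v$ is a constant times an odd minor times a Laurent monomial in the $\sqrt{x_i}$. Put $v\in\partial i$ if the exponent of $x_i$ is not an integer. This defines the $\xi_v$ and the ring $\cL(\Sigma)$ for a system $\Sigma$. The ring is generated by the minors, their inverses, and the odd minors.

\subsection{Holonomy Matrices and Charts}

Suppose that $S$ has no punctures. Let $m$ be the number of marked points and $a$ the rank of $\pi_1(S)$. The frame of one boundary segment identifies $G\times X$ with an open subset of $G^a\times\{\text{decorated flags}\}^m$. So $X$ is smooth, of odd dimension $2n(a-1)+nm=nt$, where $t$ is the number of triangles.

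A curve between two boundary segments has a \emph{holonomy matrix} in $G$, which compares their frames. The frozen variables and finitely many holonomy matrices determine a point of $X$. They are subject only to closed conditions, namely the relations among the curves and the agreement of the two flags at each marked point. Thus $X$ is affine, and $R=\R[X]$ is generated by the frozen variables, their inverses, and the entries of holonomy matrices. In particular,
\begin{equation}\label{eq:N}
\text{the odd entries of holonomy matrices generate the ideal $\cN=\ker(R\to\bar R)$.}
\end{equation}

\begin{lemma}\label{lem:chart}
Suppose that $S$ has no punctures, and let $\Sigma$ be a system. The open subset of $X$ where its variables $\bar x_i$ are invertible is $\operatorname{Spec}\cL(\Sigma)$, and the $x_i,\xi_v$ are free coordinates on it.
\end{lemma}
\begin{proof}
The $x_i$ and $\xi_v$ are regular on this subset. Its body is the cluster torus, by Theorem \ref{thm:classical}(b). As $X$ is smooth and there are $nt$ odd minors, it suffices to show that they generate $\cN$ there. So we work modulo the odd minors.

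We claim that $\langle A,C\rangle$ is constant along each path. A step with letter $i<n$ only permutes vectors. In an $n$-step, $\eta_K=0$ says that the three vectors lie in a submodule of $W$ of rank $2|0$, and any two of them span it. In the intermediate systems of \eqref{eq:braid}, either $\psi_2=\psi_4=0$ with $q_{24}$ invertible, or $\psi_1=\psi_3=0$ with $q_{13}$ invertible. Then $\phi_1=\phi_2=0$, so the pairs before and after the four letters both span the submodule generated by $u_K,c_1,\dots,c_{n-2},u_1,\dots,u_4$. This proves the claim.

The common span contains the flags at all vertices of the polygon, by \eqref{eq:corner} in the case of a corner path. So it equals the span of each side. These spans glue to a flat subbundle of rank $2n|0$ containing all the flags. Hence every holonomy matrix is block diagonal, and we conclude by \eqref{eq:N}.
\end{proof}

A generic pair has trivial stabilizer in $G$, and its orbit is determined by the $\Delta_i$. So for any $S$, the locus where all edges of $T$ are generic is the fiber product of the spaces of the triangles over the edge variables. Applying Lemma \ref{lem:chart} to each triangle proves the last sentence of Theorem \ref{thm:main}(a).

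\subsection{The Odd Terms}\label{sec:oddterms}

The rules \eqref{eq:even} and \eqref{eq:odd} together are not symmetric in $M_+$ and $M_-$, so we must keep track of which monomial is which. Call a cyclic order $(v_1,v_2,v_3)$ of the vectors of an $n$-step \emph{positive} if $\lambda_{12}\lambda_{23}\lambda_{13}$ is positive over the positive locus. This does not depend on the signs of the vectors.

\begin{lemma}\label{lem:moves}
For one of the two sign conventions for $B$, the following holds. Each move that exchanges a variable $x_k$ is the mutation of a super seed in which $k$ is the only mutable index. If the exchanged minor is a $\Delta_n$, then $k$ is super and $d_k=1$. Otherwise $k$ is ordinary.
\end{lemma}

Here $q_{14}$ is not counted as a $\Delta_n$. The moves exchange the minors $\Delta_n$ only with one another, so the symmetrizer can be normalized to equal $1$ on them in every system.

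\begin{proof}
If the minor is not a $\Delta_n$, then $\partial k=\emptyset$, the identity of the move has no odd term, and the $\mu$-invariants do not change. So Lemma \ref{lem:bodies} gives the result. For the other moves we verify \eqref{eq:even} and \eqref{eq:odd}. By Lemma \ref{lem:bodies} we may take $S=P$ for this.

\textbf{Orientations.} Consider a square move with two letters $n$, and number the four vectors counter-clockwise. By Lemma \ref{lem:bodies}, $\lambda_{12}\lambda_{34}$ and $\lambda_{14}\lambda_{23}$ have the same sign. Hence the positive orders of the four triples are all counter-clockwise or all clockwise. The other square moves and the corner moves preserve positive orders. During a flip, with arbitrary words on the two bases, each $n$-step of one base is interchanged with each $n$-step of the other. It follows that the positive orders of all $n$-steps of all paths turn in the same direction.

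View an $n$-step as a triangle. Two of its sides carry the minors $\Delta_n$ before and after the step. By Theorem \ref{thm:classical}(a), we can choose the sign of $B$ so that the following holds at the start of every run.
\begin{quote}
$(*)$ Let these two sides carry variables $x_i$ and $x_k$, with $k$ mutable and $x_i$ not a minor of a base. Then $b_{ik}>0$ if side $i$ immediately follows side $k$ in the positive order, and $b_{ik}<0$ otherwise.
\end{quote}
Square and corner moves preserve $(*)$. Indeed, a square move with two letters $n$ reverses both the arrows at the exchanged variable and the corresponding orders of sides. No other arrow in $(*)$ changes, since two consecutive variables $\Delta_n$ never occur together on the right side of \eqref{eq:square}.

\textbf{Square moves with two letters $n$.} Number the four vectors in the positive direction, with $\lambda_{13}$ the exchanged pairing. Choose their signs so that all $\bar\lambda_{1j}>0$. Then $\bar\lambda_{ij}>0$ for all $i<j$, and Lemma \ref{lem:ptolemy} applies. The sides $a$ and $c$ follow $e$, so $(*)$ gives $ac/bd=M_+/M_-$. Thus \eqref{eq:ptolemy} is \eqref{eq:even}--\eqref{eq:odd}.

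\textbf{The middle move of \eqref{eq:braid}.} In each of the three identities, the two terms have the same sign on bodies. So we may rescale $u_1,\dots,u_4$ and $c_n$ to make all $q_a$ and $q_{ab}$ $(a<b)$ positive, and $|\omega(u_1,u_4)|=|\omega(u_2,u_3)|=1$. By \eqref{eq:isotropy},
\[ h:=\omega(u_1,u_4)=-\omega(u_2,u_3),\qquad q_{23}=q_{14}+h\phi_1\phi_2 .\]
We also have the determinantal identities
\[ \psi_2\psi_4=q_{24}\phi_1\phi_2,\qquad q_{24}\psi_1=q_{14}\psi_2-q_{12}\psi_4,\qquad q_{24}\psi_3=q_{34}\psi_2+q_{23}\psi_4 .\]
By \eqref{eq:mu}, the four $\mu$-invariants are
\[ \theta_1=\frac{\psi_1}{\sqrt{q_{12}q_{13}}},\quad\theta_2=\frac{\psi_2}{\sqrt{q_{12}q_{24}}},\quad\theta_3=\frac{\psi_3}{\sqrt{q_{13}q_{34}}},\quad\theta_4=\frac{\psi_4}{\sqrt{q_{24}q_{34}}}. \]
With $g=\sqrt{q_{12}q_{34}}$, we obtain
\[ q_{24}q_{13}=g^2+q_{14}^2+h\,gq_{14}\,\theta_2\theta_4,\qquad
\theta_1=\frac{q_{14}\theta_2-g\theta_4}{\sqrt{q_{24}q_{13}}},\qquad
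\theta_3=\frac{q_{14}\theta_4+g\theta_2}{\sqrt{q_{24}q_{13}}}. \]
If $h=1$, this is \eqref{eq:ptolemy} with $ac=g^2$ and $(\sigma,\theta,\sigma',\theta')=(\theta_2,\theta_4,\theta_1,\theta_3)$. If $h=-1$, it is \eqref{eq:ptolemy} with $bd=g^2$ and $(\sigma,\theta,\sigma',\theta')=(\theta_4,\theta_2,-\theta_1,\theta_3)$.

So we need $q_{34}$ to occur in $M_+$ exactly when $h=1$. In the step $42\to43$, the triple product for the order $(c_n,u_3,u_2)$ is $h\,q_{24}q_{34}/q_4^2$. Thus $q_{34}$ follows $q_{24}$ exactly when $h=1$. The first move of \eqref{eq:braid} does not involve $q_{34}$, so it leaves the arrow between these two variables unchanged, and $(*)$ gives what we need.

\textbf{The sets $\partial i$.} In both cases, \eqref{eq:mu} shows that $\partial k$ consists of the two steps involved. The function $\sqrt{M_+M_-}\,J_k=x_kx_k'-P_k$ is rational on $X$, so \eqref{eq:rational} gives \eqref{eq:P} for the column $k$. The sets $\partial i$ of a system are characterized by the rationality of the $\xi_v$. By Lemma \ref{lem:basic}, they therefore change according to the mutation rule.
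\end{proof}

\subsection{Surfaces without Punctures}\label{sec:unpunctured}

Let $\Sigma$ be a system and $j$ a mutable index. Let $R_{(j)}$ be the localization of $R$ at the even elements whose body vanishes on no component of the divisor $\{\bar x_j=0\}$.

By Theorem \ref{thm:classical}(b) and the ordinary case of Theorem \ref{thm:laurent}, every regular function on the union of a cluster torus and its neighbors extends to $\bar X$. As $\bar X$ is smooth and affine, this union meets every prime divisor. So every component of $\{\bar x_j=0\}$ meets the torus obtained by mutating at $j$. If a move $\Sigma\to\Sigma'$ exchanges $x_j$, Lemma \ref{lem:chart} now gives
\begin{equation}\label{eq:geometric}
\cL(\Sigma')_{(x_j)}=R_{(j)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), (b), (c) without punctures]
A flip exchanges all variables of the flipped edge, and a change of apex exchanges all variables interior to the triangle. So there is a sequence of moves, starting at $\Sigma$, whose last move is the first to exchange $x_j$. By Lemma \ref{lem:moves}, that move provides an element $J_j$, and condition \eqref{eq:P} for the column $j$ if $j$ is super.

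We transport $J_j$ back along the sequence. At a move that exchanges $x_k$, freeze all indices except $j$ and $k$. This gives a super seed of full rank, and we mutate it at $k$. By Lemma \ref{lem:basic}, Proposition \ref{prop:key} and \eqref{eq:geometric}, we arrive at an element $J_j$ for $\Sigma$ such that \eqref{eq:P} holds and
\[ \cO_j(\Sigma)=R_{(j)}. \]

This equation shows that $J_j$ does not depend on the sequence. Indeed, $\partial j$ determines $J_j$ up to sign. If $j$ is super and both signs gave the same ring $\cO_j$, this ring would contain the difference of the two versions of $x_j'$. It would then contain
\[ \sqrt{M_+M_-}\,J_j/x_j=\sqrt{M_+M_-}\,J_j\,x_j'/P_j . \]
In the mutated seed, this is a Laurent monomial times $\xi_u'\xi_v'/P_j$, which is not in $\cO_j$.

So every system is a super seed, with all its mutable indices at once. Consider a move at $k$. We may compute $J_k$ from that move, and each other $J_j$ from a sequence beginning with that move. Hence the move is a mutation of the whole super seed. In the same way, a move that exchanges no variable does not change the seed. This proves (a) and (b).

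A smooth affine superscheme is split, so $R$ is a finitely generated projective module over the regular ring $\bar R$. An element of $\cL(s_T)$ therefore lies in $R$ as soon as it has no pole along the divisors $\{\bar x_j=0\}$. By \eqref{eq:cap} and Theorem \ref{thm:laurent},
\[ R=\cL(s_T)\cap\bigcap_jR_{(j)}=\cL(s_T)\cap\bigcap_j\cO_j(s_T)=\cU .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
We have $\cA\subseteq R$, and $\cA$ surjects onto $R/\cN$ by Theorem \ref{thm:classical}(c). It suffices to show that the odd cluster variables generate the ideal $\cN$. For then $\cA\cap\cN^k$ surjects onto $\cN^k/\cN^{k+1}$ for every $k$, and $\cN$ is nilpotent. So we work modulo the odd cluster variables.

Take any ideal triangle whose base is a boundary segment, and let $C$ be the flag at its apex. Call a list of indices \emph{admissible} if their absolute values are distinct. Every admissible list $K$ of length $n-1$ occurs in an $n$-step of some reduced word for $-1$. By \eqref{eq:mu} and Theorem \ref{thm:classical}(a), the corresponding odd cluster variable is $\eta_K$ times a unit of $R$. So all these $\eta_K$ vanish.

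A Lagrangian subspace is transverse to some coordinate Lagrangian. So, locally on $X$, some $p_L$ with $L$ admissible of length $n$ is invertible. Cramer's rule expresses the column $\phi(c_r)$ through the $\eta_K/p_L$ with $K\subset L$. Therefore $\phi(c_r)=0$ for all $r$, that is, $C$ lies in the span of the base.

Now take a simple curve between two distinct boundary segments. Each endpoint of the second segment, reached along the curve, is either an endpoint of the first segment or the apex of a triangle as above. So the holonomy matrix of the curve is block diagonal. When there are at least two marked points, such curves generate the fundamental groupoid based at the boundary segments \cite[Section 3.2]{IOS23}. We conclude by \eqref{eq:N}.
\end{proof}

\subsection{Surfaces with Punctures}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), (b) in general]
For a mutable index $j$ of $T$, let $P^j$ be the triangle containing it in its interior, or the quadrilateral around the edge that carries it. Regard $P^j$ as a separate polygon, and define $J_j$ by pulling back from $P^j$. Then $\sqrt{M_+/M_-}\,J_j$ is rational, so \eqref{eq:P} holds and (a) follows. For a surface without punctures this is the element $J_j$ of Section \ref{sec:unpunctured}, because the sequence of moves used there can be chosen inside $P^j$.

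Consider a run in a polygon $P$. By Lemma \ref{lem:moves}, it only remains to check that the mutation rule carries each $J_j$ to the element just defined for the new decorated triangulation. This is clear if $P$ and $P^j$ share no triangle. Otherwise, form a surface $S'$ from the triangles of $P$ and $P^j$, glued only along the diagonal of $P$ and the edge of $j$, where these exist. Two adjacent sides of $P$ cannot be glued to each other, since this would give a self-folded triangle before or after the run. So $S'$ is a polygon or an annulus, without punctures, and the theorem holds for it. The evolution of $J_j$ depends only on $b_{jk}$ and $J_k$ for $k$ interior to $P$, and these are the same for $S$ and $S'$.
\end{proof}

\section{Finite Types Revisited}\label{sec:finite}

As an application, we describe the super cluster algebras with finitely many seeds.

\begin{corollary}
Suppose that the mutable part of $B$ is connected and has size at least two. Then $\cA$ has finitely many seeds if and only if $B$ is of finite Cartan--Killing type. Seeds with at least one super index exist in the types $A$, $B$, $C$, $D$, $F_4$ and $G_2$, and do not exist in the types $E_6$, $E_7$, $E_8$.
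\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:graph} and \cite{FZ03}. For the second, we may assume that $B$ is an orientation of the Dynkin diagram.

In types $A$ and $G_2$, let the mutable indices be the edges of a path on $V$. In type $D$, take a path whose last edge is doubled. In types $B$, $C$ and $F_4$, choose $i,k$ with $|b_{ik}|=2$. Make the indices on the side of $k$ the edges of a path, and make the others ordinary. Without frozen variables, \eqref{eq:P} holds in each case.

In type $E$, condition \eqref{eq:P} forces every neighbor of a super index to be super. So if one index is super, all are. Each of the three neighbors of the branch node shares exactly one endpoint with it, so two of them share the same endpoint. These two are not adjacent, so \eqref{eq:P} makes them parallel edges. They then have the same neighbors in the diagram, and hence both are leaves. But the branch node of type $E$ is adjacent to only one leaf.
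\end{proof}

\end{document}
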